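\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cc}{\mathfrak c}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title[Sharp thresholds for approximate biharmonic maps]{Sharp logarithmic thresholds for the compactness of approximate biharmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Biharmonic maps, bubbling, energy quantization, Zygmund spaces}

\begin{document}

\begin{abstract}
We consider approximate (extrinsic or intrinsic) biharmonic maps in dimension four whose error terms are bounded in $L\log^\alpha L$ and which form at most $\ell$ bubbles at a point. The energy identity holds for every closed target if and only if $\alpha>\alpha_\ell$, and the no-neck property holds for every closed target if and only if $\alpha>2\alpha_\ell$. Here $\alpha_\ell=3^{(\ell-1)/2}$ for odd $\ell$ and $\alpha_\ell=\frac12 3^{\ell/2}$ for even $\ell$. For homogeneous targets the thresholds are $\frac12$ and $1$, whatever the number of bubbles.
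\end{abstract}

\maketitle

\section{Introduction}

A sequence of harmonic maps from a surface with bounded energy converges, along a subsequence, away from finitely many points, at which harmonic spheres split off \cite{SU}. These bubbles carry all of the lost energy, and their images are attached to the limit without necks \cite{Jost,Parker}. Both facts survive when the tension fields are bounded in $L^2$ \cite{DT,QT}, or in $L^p$ with $p>1$ \cite{WWZ}, but an $L^1$ bound is not enough \cite{Parker}. For spherical targets and a bound in $L\log L$, Li and Zhu \cite{LZ} proved the energy identity and showed that a neck can occur.

This paper locates the transition between $L^1$ and $L^p$ for the corresponding problem in dimension four. Let $N\subset\R^n$ be a smooth closed submanifold with nearest point projection $\Pi$ and second fundamental form $\II$. For maps from a domain $U\subset\R^4$ into $N$, let $E$ be either of the energies
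\[
E_{ext}(u)=\int_U|\Delta u|^2,\qquad E_{int}(u)=\int_U|\Delta u|^2-|\II(u)(Du,Du)|^2 .
\]
All results below hold for both.

\begin{defn}
Let $f\in L^1(U,\R^n)$. A map $u\in W^{2,2}(U,N)$ is \emph{$f$-approximate biharmonic} if $\frac{d}{dt}\big|_{t=0}E(\Pi(u+t\varphi))=2\int f\cdot\varphi$ for all $\varphi\in C_c^\infty(U,\R^n)$.
\end{defn}

Written out, this is the equation
\begin{equation}\label{EL}
\Delta^2u=Q(u)+f,\qquad Q(u)=\dv Q_1(u)+Q_0(u).
\end{equation}
Here $Q_1$ and $Q_0$ are polynomials in $Du$ and $D^2u$ with coefficients smooth in $u$. They are homogeneous of weights $3$ and $4$, where $D^ju$ has weight $j$. We set
\[
e(u;U)=\|D^2u\|_{L^2(U)}+\|Du\|_{L^4(U)},\qquad [f]_{\alpha,U}=\int_U|f|\log^\alpha(2+|f|).
\]
We study $f_k$-approximate biharmonic maps $u_k:B_1\to N$ with
\begin{equation}\label{bound}
e(u_k;B_1)\le\Lambda,\qquad u_k\rightharpoonup u\ \text{ in }W^{2,2}.
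\end{equation}
We say that $f_k$ \emph{does not concentrate in $L\log^\alpha L$} if $[f_k]_{\alpha,B_r(x)\cap B_1}\to0$ as $r\to0$, uniformly in $k$ and $x$. A bound in $L\log^\beta L$ with $\beta>\alpha$ implies this.

A \emph{bubble} at $x^i\in B_1$ is a nonconstant weak limit $\omega_i$ of maps $u_k(x^i_k+\lambda_k^i\,\cdot)$, where $x_k^i\to x^i$ and $\lambda^i_k\to0$. Two bubbles are identified if their scales are comparable and their centers are at distance $O(\lambda_k^i)$. Bubbles are smooth biharmonic maps on $\R^4$ with energy bounded below \cite{Wang,LR}, so their number is bounded in terms of $N$ and $\Lambda$. We always pass to a subsequence along which no further bubble can be found. The \emph{energy identity} is the statement that
\[
|D^2u_k|^2dx\rightharpoonup|D^2u|^2dx+\sum_i\Big(\int_{\R^4}|D^2\omega_i|^2\Big)\delta_{x^i}
\]
as measures in $B_1$, together with the same statement for $|Du_k|^4$. The \emph{no-neck property} is the statement that the oscillation of $u_k$ tends to zero on the annuli joining the different scales; see \eqref{noneck}. The images of $u$ and of the bubbles are then connected.

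For general targets, the energy identity is due to Hornung and Moser \cite{HM} for intrinsic biharmonic maps, and to Wang and Zheng \cite{WZ} and Laurain and Rivi\`ere \cite{LR} for approximate ones. The weakest hypothesis in these papers is a bound on $f_k$ in $L^p$ with $p>1$. Liu and Yin \cite{LY} proved the no-neck property when $f_k=0$. Breiner and Lamm \cite{BL} treated $N=\Ss^{n-1}$. They obtained the energy identity for $f_k$ bounded in $L\log L$, and the no-neck property when $f_k$ does not concentrate there. For general targets and $f_k$ bounded in $L\log L$, small energy compactness is proved in \cite{GXZ}.

Our first result covers every target. Define
\[
\alpha_\ell=3^{(\ell-1)/2}\quad(\ell\text{ odd}),\qquad \alpha_\ell=\tfrac12\,3^{\ell/2}\quad(\ell\text{ even}),
\]
so that the sequence begins $1,\frac32,3,\frac92,9$.

\begin{thm}\label{main}
Let $N$ be closed, let $u_k$ satisfy \eqref{bound}, and suppose that at most $\ell$ bubbles form at any one point.
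\begin{enumerate}
\item If $f_k$ does not concentrate in $L\log^{\alpha_\ell}L$, the energy identity holds.
\item If $f_k$ does not concentrate in $L\log^{\alpha}L$ for some $\alpha\ge2\alpha_\ell$ with $\alpha>2$, the no-neck property holds.
\end{enumerate}
In particular, a bound in $L\log^\alpha L$ gives the energy identity if $\alpha>\alpha_\ell$, and the no-neck property if $\alpha>2\alpha_\ell$.
\end{thm}

The second result shows that none of these exponents can be lowered.

\begin{thm}\label{sharp}
For every $\ell\ge1$ and each of the two energies, there are a smooth closed target and smooth maps $u_k$ satisfying \eqref{bound}, with exactly $\ell$ bubbles, such that $f_k$ is bounded in $L\log^{\alpha_\ell}L$ and the energy identity fails. There is also such an example in which $f_k$ is bounded in $L\log^{2\alpha_\ell}L$ and the no-neck property fails.
\end{thm}

Thus the energy identity of \cite{BL} is false for general targets, already with one bubble, and no fixed power of the logarithm repairs it. The two theorems also determine which Orlicz spaces work for all targets.

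\begin{cor}\label{orlicz}
Let $\Phi:[0,\infty)\to[0,\infty)$ be convex with $\Phi(0)=0$. A bound on $\int\Phi(|f_k|)$ implies the energy identity for all closed targets if and only if $\Phi(t)/(t\log^\alpha t)\to\infty$ as $t\to\infty$ for every $\alpha$. The same criterion holds for the no-neck property.
\end{cor}

Symmetry of the target removes the dependence on $\ell$. Our last result contains both theorems of \cite{BL} and halves the exponent in the first of them.

\begin{thm}\label{homog}
Let $N\subset\R^n$ be an orbit of a compact subgroup of $O(n)$, and let $u_k$ satisfy \eqref{bound}. If $f_k$ does not concentrate in $L\log^{1/2}L$, the energy identity holds. If $f_k$ does not concentrate in $L\log L$, the no-neck property holds. Boundedness in these spaces is not sufficient: the first conclusion then fails for every sphere, and the second fails for $\Ss^4\times\Ss^1$.
\end{thm}

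\begin{rem}
For $\ell=1$ we do not decide whether non-concentration in $L\log^2L$ itself excludes necks. This does not affect the thresholds for bounded sequences.
\end{rem}

The proof of Theorem \ref{main} follows the stress-energy tensor through the bubble tree. The usual Pohozaev identity is not available, because $f\cdot Du$ need not be integrable. In Section \ref{sec:energy} we replace it by a comparison with an exact biharmonic map, which costs only $\|f\|_{L^1}$. In Section \ref{sec:neck} we bound the energy on a neck by the flux associated with dilations. This flux is coupled to the flux associated with translations, and a bound for the latter loses a cube root on each neck. Section \ref{sec:main} counts these losses.

The cube root loss was found, as an upper bound, by Wang, Wei and Zhang \cite{WWZ}. For maps from surfaces they approximate the Hopf differential by a holomorphic one, with an error $\|\tau\|_{L^p}^{3^{1-m}}$ when the energy is at most $m$ times a small constant. Step 1 of Proposition \ref{poho} is a four-dimensional version of their argument. We show in addition that only half of the bubbles contribute to the loss, and that the loss really occurs.

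Theorem \ref{homog} is proved in Section \ref{sec:homog}. It uses the conservation law of \cite{BL} together with H\'elein's frame of Killing fields \cite{Helein}; the latter is also used in \cite{BR} for $\varepsilon$- and $\alpha$-harmonic maps. The examples are in Section \ref{sec:ex}. As in \cite{Parker,LW}, their energy is lost along a geodesic. We first construct the maps and then a target for which they nearly solve the equation. The appendix lists the facts about Zygmund spaces that we use.

\begin{defn}
Fix a radial $\phi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and put $\phi_{p,r}(x)=\phi((x-p)/r)$. Set $c_0=-8\pi^2$, so that $\Delta^2\log|x|=c_0\delta_0$.
\end{defn}

\section{Energy Estimates}\label{sec:energy}

Equation \eqref{EL} is a Lamm--Rivi\`ere system whose coefficients are small when $e(u;B_1)$ is small; see \cite{LaR} and \cite[Section 1]{LR}. Theorems 1.6 and 1.7 of \cite{GXZ}, applied to $u$ minus its mean, therefore give the following.

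\begin{lem}\label{epsreg}
There is $\varepsilon_0>0$ such that every $f$-approximate biharmonic map with $f\in L\log L(B_1)$ and $e(u;B_1)\le\varepsilon_0$ is continuous and satisfies
\[
\osc_{B_{1/2}}u\le C\big(e(u;B_1)+\|f\|_{L\log L(B_1)}\big).
\]
A sequence of such maps with $f_k$ bounded in $L\log L$ is precompact in $W^{2,2}_{loc}(B_1)$.
\end{lem}

Call a ball $B$ \emph{good} if $e(u;B)+\osc_Bu\le\varepsilon_1$, where $\varepsilon_1=\varepsilon_1(N)$ is fixed in the next proof.

\begin{prop}\label{compare}
Let $u$ be $f$-approximate biharmonic on the good ball $B_1$, and let $e=e(u;B_1)$. There is a smooth biharmonic map $v:B_{1/2}\to N$ with $\|D^jv\|_{L^\infty(B_{1/4})}\le C_je$ for all $j\ge1$ and
\[
\|u-v\|_{W^{2,8/5}(B_{1/4})}+\|u-v\|^2_{W^{2,2}(B_{1/4})}\le C\|f\|_{L^1(B_1)}.
\]
\end{prop}

\begin{proof}
Move the origin of $\R^n$ to a value of $u$. Let $\pi$ be the orthogonal projection onto $T_0N$, and let $\Xi$ be the local inverse of $\pi|_N$. Then $y=\pi u$ solves $\Delta^2y=\tilde Q(y)+\pi f$, where $\tilde Q(y)=\pi Q(\Xi(y))=\dv\tilde Q_1+\tilde Q_0$ has the same structure as $Q$.

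Let $\bar y$ be the mean of $y$. By Fubini's theorem there is a ball $B=B_\rho$, $\frac12<\rho<1$, with
\[
\|y-\bar y\|_{W^{2,2}(\partial B)}+\|Dy\|_{W^{1,2}(\partial B)}\le Ce.
\]
Let $h$ be the biharmonic function on $B$ with the Cauchy data of $y$. Since $W^{5/2,2}\subset W^{2,8/3}$, we have $\|h-\bar y\|_{W^{2,8/3}}\le Ce$.

Recall that $\Delta^2:W_0^{2,p}(B)\to W^{-2,p}(B)$ is an isomorphism for $1<p<\infty$ \cite[Chapter 2]{GGS}. We have $W^{2,8/3}\subset C^0\cap W^{1,8}$. Hence $\tilde Q$ maps a ball of radius $Ce$ about $\bar y$ in $W^{2,8/3}$ into $W^{-2,8/3}$ with Lipschitz constant $O(e)$, and $\tilde Q(\bar y)=0$. The contraction principle gives a solution of $\Delta^2z=\tilde Q(z)$ with the Cauchy data of $y$ and $\|z-\bar y\|_{W^{2,8/3}}\le Ce$. The exponent $8/3$ is subcritical, so bootstrapping shows that $z$ is smooth in $B$ and that $|D^jz|\le C_je$ on $B_{1/4}$. Put $v=\Xi(z)$. The vector $\Delta^2v-Q(v)$ is tangent to $N$ and is annihilated by $\pi$, so $v$ is biharmonic.

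Let $w=y-z\in W^{2,2}_0(B)$, so that $\|w\|_\infty+\|Dw\|_4\le C\varepsilon_1$. Write
\[
V=|D^2z|+|Dz|^2,\quad W=|D^2w|+|Dw|^2,\quad X=\|D^2w\|_{8/5},\quad Y=\|D^2w\|_2 .
\]
The differences $q_i=\tilde Q_i(y)-\tilde Q_i(z)$ satisfy
\begin{align*}
|q_0|&\le C\big(V^2|w|+V^{3/2}|Dw|+VW+W^2\big),\\
|q_1|&\le C\big(V^{3/2}|w|+V|Dw|+|Dz|W+|Dw|W\big).
\end{align*}
We know that $\|V\|_{8/3}+\|Dz\|_8\le Ce$. The Sobolev inequality and the inequality $\|Dw\|_{2p}^2\le C\|w\|_\infty\|D^2w\|_p$ give
\[
\|w\|_8+\|Dw\|_{8/3}+\|W\|_{8/5}\le CX,\qquad \|Dw\|_4+\|W\|_2\le CY.
\]
By H\"older's inequality, $\|q_0\|_1+\|q_1\|_{4/3}\le C(eX+Y^2)$.

Now $\Delta^2w=\dv q_1+q_0+\pi f$, and $L^1+\dv L^{4/3}\subset W^{-2,8/5}$. Therefore $X\le C(eX+Y^2+\|f\|_1)$. Testing the same equation with $w$ gives $Y^2\le C\varepsilon_1(eX+Y^2+\|f\|_1)$. For small $\varepsilon_1$ these two inequalities yield $X+Y^2\le C\|f\|_1$. Finally, on $B_{1/4}$ the difference $u-v=\Xi(y)-\Xi(z)$ and its first two derivatives are bounded by $C(|w|+|Dw|+W)$.
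\end{proof}

For a compactly supported vector field $X$, let $S_u(X)=\frac d{dt}\big|_{t=0}E(u\circ(\mathrm{id}+tX))$. In the extrinsic case this is the quadratic form
\[
S^0_u(X)=\int2\Delta u\cdot\big(2\partial_iX^j\partial_{ij}u+\Delta X^j\partial_ju\big)-|\Delta u|^2\dv X .
\]
In the intrinsic case there is a further term, linear in $DX$ and quartic in $Du$. In both cases the integrand vanishes on open sets where $X$ is constant or equal to $x-p$.

\begin{cor}\label{almost}
Under the hypotheses of Proposition \ref{compare},
\begin{align}
\|\Delta^2u\|_{W^{-2,2}(B_{1/4})}&\le C\big(e^2+\|f\|_{L^1(B_1)}^{1/2}\big),\label{lin}\\
|S_u(X)|&\le C\|X\|_{C^2}\|f\|_{L^1(B_1)}\quad\text{for }X\in C_c^\infty(B_{1/4},\R^4).\label{stress}
\end{align}
\end{cor}

\begin{proof}
Let $w=u-v$. Then $\Delta^2u=Q(v)+\Delta^2w$ and $|Q(v)|\le Ce^2$, which gives \eqref{lin}. Since $v$ is smooth and biharmonic, $S_v(X)=0$. The integrands of $S_u$ and $S_v$ differ by at most
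\[
C\|X\|_{C^2}\big(|w|+|Dw|+|D^2w|+|D^2w|^2+|Dw|^4\big),
\]
and \eqref{stress} follows.
\end{proof}

\section{Neck Bounds}\label{sec:neck}

Given a center $p$, define the \emph{force} $F(r)\in\R^4$ and the \emph{Pohozaev flux} $P(r)\in\R$ by
\[
F(r)\cdot\xi=S_u(\phi_{p,r}\,\xi),\qquad P(r)=S_u\big(\phi_{p,r}\,(x-p)\big).
\]
Put $A(r)=B_{4r}(p)\setminus B_{r/4}(p)$ and $e(r)=e(u;A(r))$. Both fluxes depend only on the restriction of $u$ to $A(r)$. For bounded energy,
\begin{equation}\label{trivial}
|P(r)|+r|F(r)|\le Ce(r)^2 .
\end{equation}
A direct computation gives
\begin{equation}\label{logflux}
S^0_{a\log|x|}(\phi\,x)=c_0|a|^2\qquad\text{for }a\in\R^n .
\end{equation}

\begin{lem}\label{neck}
There is $\varepsilon_2>0$ with the following property. Write $A_j=A(2^j)$, $e_j=e(2^j)$ and $b_j^2=|P(2^j)|+\|f\|_{L^1(A_j)}$. If $e_j+\osc_{A_j}u\le\varepsilon_2$ for $j_0\le j\le j_1$, then for these $j$
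\[
e_j\le C\Big(2^{j_0-j}e_{j_0}+2^{j-j_1}e_{j_1}+\sum_{i=j_0}^{j_1}2^{-\frac23|i-j|}b_i\Big).
\]
\end{lem}

\begin{proof}
Take $p=0$ and $j_0<j<j_1$. Let $\tilde u$ equal $u$ for $2^{j_0-1}\le|x|\le2^{j_1+1}$. On the two adjacent dyadic annuli, interpolate with a cutoff between $u$ and its mean there, and extend by these constants. A dyadic partition of unity gives $\Delta^2\tilde u=\sum_i\mu_i$, with $\mu_i$ supported in $2^{i-1}<|x|<2^{i+1}$.

Let $\|\mu_i\|$ be the $W^{-2,2}$ norm after rescaling to unit size. By \eqref{lin}, $\|\mu_i\|\le C(e_i^2+b_i)$ for $j_0<i<j_1$. The boundedly many remaining pieces have norm at most $Ce_{j_0}$ or $Ce_{j_1}$.

Up to a constant, $\tilde u=c_0^{-1}\sum_i\log|\cdot|*\mu_i$. Put $a_j=c_0^{-1}\sum_{i\le j-4}\langle\mu_i,1\rangle$. We use Taylor's formula for the kernel when $i\le j-4$, the bounds on its derivatives when $i\ge j+4$, and $L^2$ theory when $|i-j|\le3$. This gives
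\[
e(u-a_j\log|x|;A_j)\le R_j:=C\sum_i2^{-|i-j|}\|\mu_i\| .
\]
Since $S^0$ is a quadratic form, \eqref{logflux} implies
\[
\big|P(2^j)-c_0|a_j|^2\big|\le C\big(|a_j|R_j+R_j^2+e_j^4\big).
\]
Hence $|a_j|$, and with it $e_j$, is at most $C(b_j+R_j+e_j^2)$.

Let $K_\gamma$ denote convolution with $2^{-\gamma|\cdot|}$ on $\{j_0,\dots,j_1\}$, and put $d^\gamma_j=2^{\gamma(j_0-j)}e_{j_0}+2^{\gamma(j-j_1)}e_{j_1}$. We have shown that
\begin{equation}\label{conv}
e\le C\big(d^1+K_1b+K_1(e^2)\big).
\end{equation}
Apply $K_{2/3}$, and use $K_{2/3}K_1\le CK_{2/3}$ and $e^2\le\varepsilon_2e$ to absorb the last term. This gives $e\le C(d^{2/3}+K_{2/3}b)$. As $e\le1$, it follows that $e^2\le C(d^{4/3}+K_{2/3}b)$. Insert this in \eqref{conv} and note that $K_1d^{4/3}\le Cd^1$.
\end{proof}

We next fix notation for the bubble tree. The construction is standard (compare \cite{Parker,LR,WWZ}). It needs only small energy compactness for $u_k$ and its rescalings, which we have from Lemma \ref{epsreg} or, in Section \ref{sec:homog}, from Lemma \ref{homcpt}. We suppress the index $k$ and pass to subsequences so that all ratios of lengths converge in $[0,\infty]$.

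For a set $I$ of bubbles, let $\lambda_I$ be $\max_{i,j\in I}(\lambda_k^i+|x_k^i-x_k^j|)$, rounded to a power of $2$. At most one $i\in I$ has scale comparable to $\lambda_I$. Divide the others into classes by the relation $|x_k^i-x_k^j|=o(\lambda_I)$, and call these classes the \emph{children} of $I$. Each child $J$ is a proper subset of $I$, and $\lambda_J=o(\lambda_I)$. A \emph{root} is the set of all bubbles at one point. The \emph{clusters} are the roots and their descendants. Put $\lambda_J^+=\lambda_I$ if $J$ is a child of $I$, and $\lambda_J^+=1$ if $J$ is a root.

The choice of centers is important. If $I$ is a single bubble, $x_I$ is its center. Otherwise $x_I=x_J$, where the \emph{principal} child $J$ has the largest number of elements and, among such children, the smallest scale.

Any point at which a rescaled sequence fails to converge strongly produces a bubble, by the usual choice of a ball of maximal concentration. Since our list of bubbles is complete, this has three consequences. First, $u_k\to u$ strongly in $W^{2,2}_{loc}$ away from the points $x^i$. Second, $u_k(x_I+\lambda_I\,\cdot)$ converges strongly away from the limiting positions of the children. Its limit is the bubble of scale $\lambda_I$ if there is one, and a constant otherwise. Third, if $\lambda_I\ll r\ll\lambda_I^+$, then $u_k(x_I+r\,\cdot)$ subconverges strongly to a constant away from $0$. With the subscript $I$ indicating the center $x_I$, this means that
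\begin{equation}\label{weak}
\lim_{R\to\infty}\limsup_{k\to\infty}\ \sup\{e_I(r):R\lambda_I\le r\le\lambda_I^+/R\}=0 .
\end{equation}

The \emph{neck} of $I$ is $\cN_I(R)=\{R\lambda_I\le|x-x_I|\le\lambda_I^+/R\}$. The energy identity is equivalent to
\begin{equation}\label{noenergy}
\lim_{R\to\infty}\limsup_{k\to\infty}e(u_k;\cN_I(R))=0\quad\text{for every cluster }I,
\end{equation}
and the no-neck property is the statement
\begin{equation}\label{noneck}
\lim_{R\to\infty}\limsup_{k\to\infty}\osc_{\cN_I(R)}u_k=0\quad\text{for every cluster }I.
\end{equation}

\section{Energy Quantization and Necks -- Proof of Theorem \ref{main}}\label{sec:main}

In this section $f_k$ does not concentrate in $L\log L$. By Lemma \ref{epsreg}, \eqref{weak} also holds with $\osc_{A_I(r)}u_k$ in place of $e_I(r)$. Fix a large power $R$ of $2$, and put
\[
r_I=R\lambda_I,\qquad\rho_I=\lambda_I^+/R,\qquad\epsilon_I=\lambda_I+\|f_k\|_{L^1(B_{\sqrt{\lambda_I}}(x_I))}.
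\]
For large $k$, Lemma \ref{neck} applies between the radii $r_I$ and $\rho_I$. Also $\epsilon_J\le\epsilon_I\le1$ whenever $J$ is a child of $I$. All radii below are powers of $2$. Constants may depend on $R$ and on the sequence, but not on $k$.

Apply \eqref{stress} on the good balls $B_{|x-x_I|/2}(x)$, using a partition of unity. For $r_I\le r\le r'\le\rho_I$ this gives
\begin{equation}\label{transport}
|P_I(r')-P_I(r)|+r|F_I(r')-F_I(r)|\le C\|f_k\|_{L^1(B_{4r'}(x_I))}.
\end{equation}
Next let $J$ run over the children of $I$. By strong convergence and Lemma \ref{epsreg}, the support of $\phi_{x_I,r_I}-\sum_J\phi_{x_J,\rho_J}$ is covered by boundedly many balls of radius comparable to $\lambda_I$ whose fourfold dilates are good. Multiply this function by a constant vector or by $x-x_I$ and apply \eqref{stress}. We obtain
\begin{align}
\lambda_I\Big|F_I(r_I)-\sum_JF_J(\rho_J)\Big|&\le C\epsilon_I,\label{bodyF}\\
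\Big|P_I(r_I)-\sum_J\big(P_J(\rho_J)+(x_J-x_I)\cdot F_J(\rho_J)\big)\Big|&\le C\epsilon_I.\label{bodyP}
\end{align}

\begin{prop}\label{poho}
If each root has at most $\ell$ elements, then $|P_I(r_I)|\le C\epsilon_I^{1/\alpha_\ell}$ for every cluster $I$.
\end{prop}

\begin{proof}
\emph{Step 1.} We claim that for every cluster $I$ and each child $J$ of $I$,
\begin{equation}\label{cube}
|P_I(r_I)|+r_I|F_I(r_I)|\le C\epsilon_I^{3^{1-|I|}},\qquad\rho_J|F_J(\rho_J)|\le C\epsilon_I^{3^{-|J|}} .
\end{equation}
If $|I|=1$, there are no children and the claim is \eqref{bodyF} and \eqref{bodyP}. Suppose that the first bound holds for a child $J$ of $I$. Put $\beta=\epsilon_I^{3^{1-|J|}}$ and $\mu=r_J/\rho_J$. By \eqref{transport}, $|P_J|\le C\beta$ between $r_J$ and $\rho_J$. Lemma \ref{neck} then gives
\begin{equation}\label{childneck}
e_J(t\rho_J)\le C\big(\mu/t+t\,e_J(\rho_J)+\beta^{1/2}\big)\qquad(\mu\le t\le1).
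\end{equation}
Using \eqref{transport} from the radius $r_J$, we find
\begin{equation}\label{direct}
\rho_J|F_J(\rho_J)|\le C\beta/\mu .
\end{equation}
If $\mu\ge\beta^{2/3}$, the right side is at most $C\beta^{1/3}$. If $\mu<\beta^{2/3}$, choose $t$ comparable to $\beta^{1/3}$. Then $e_J(t\rho_J)\le C\beta^{1/3}$, and \eqref{trivial} and \eqref{transport} give
\[
\rho_J|F_J(\rho_J)|\le Ct^{-1}\big(e_J(t\rho_J)^2+\epsilon_I\big)\le C\beta^{1/3}.
\]
This proves the second bound in \eqref{cube}. Since $|J|\le|I|-1$, the first bound for $I$ now follows from \eqref{bodyF} and \eqref{bodyP}.

\emph{Step 2.} The force of the principal child does not appear in \eqref{bodyP}, because its center is $x_I$. Every other child has at most $|I|/2$ elements. Induction and \eqref{cube} therefore give
\[
|P_I(r_I)|\le C\epsilon_I^{3^{-\lfloor|I|/2\rfloor}} .
\]
This proves the proposition unless $|I|=\ell=2m$ is even, in which case $I$ is a root. If the non-principal children of $I$ all have at most $m-1$ elements, the same argument gives the exponent $3^{1-m}$, which is sufficient.

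\emph{Step 3.} It remains to consider a root $I=J_1\cup J_2$ with $|J_1|=|J_2|=m$ and $J_1$ principal. There is then no bubble of scale $\lambda_I$. Put $\beta=\epsilon_I^{3^{1-m}}$ and $\mu_i=r_{J_i}/\rho_{J_i}$, so that $\mu_1\le\mu_2$. We must show that $|P_I(r_I)|\le C\beta^{2/3}$. If $\mu_2\ge\beta^{1/3}$, this follows from \eqref{direct} for $J_2$ and \eqref{bodyP}.

Assume that $\mu_2<\beta^{1/3}$. Let
\[
\eta=e\Big(u_k;\ B_{4r_I}(x_I)\setminus\bigcup_{i=1,2}B_{\rho_{J_i}/4}(x_{J_i})\Big).
\]
Then $\eta\to0$, and $|P_I(r_I)|\le C\eta^2$ by \eqref{trivial}. It suffices to prove that $\eta\le C\beta^{1/3}$. Suppose instead that $\eta/\beta^{1/3}\to\infty$ along a subsequence. Note that $\lambda_I^{1/2}\le\epsilon_I^{1/2}\le\beta^{1/3}=o(\eta)$.

For fixed $t\le1$, \eqref{childneck} gives $e_{J_i}(t\rho_{J_i})\le(Ct+o(1))\eta$. For fixed $t\ge1$, apply Lemma \ref{neck} between $r_I$ and a radius comparable to $\sqrt{\lambda_I}/8$. In this range $b_j\le C(\eta+\epsilon_I^{1/2})$, so
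\[
e_I(tr_I)\le C\big(\eta+t\lambda_I^{1/2}+\epsilon_I^{1/2}\big)\le(C+o(1))\eta .
\]
Let $p_1\ne p_2$ be the rescaled limiting positions of the children. For suitable constants $c_k$, the functions $h_k=\eta^{-1}(u_k(x_I+\lambda_I\,\cdot)-c_k)$ are bounded in $W^{2,2}_{loc}(\R^4\setminus\{p_1,p_2\})$. By \eqref{lin}, $\Delta^2h_k\to0$ in $W^{-2,2}_{loc}$ on this set. Hence a subsequence converges strongly in $W^{2,2}_{loc}$ to a biharmonic function $h$, which is nonconstant by the definition of $\eta$.

The bounds above and interior estimates give $|Dh|\le C$ near $p_1$ and $p_2$, and $|Dh|\le C/|x|$ at infinity. An isolated singularity of a bounded biharmonic function in $\R^4$ is removable, since $\log|x|$ and its derivatives are unbounded. Thus $Dh$ is an entire biharmonic function tending to zero at infinity. It must vanish, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
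Fix a cluster $I$, and put $m_j=\|f_k\|_{L^1(B_{2^{j+2}}(x_I))}$. By Proposition \ref{poho} and \eqref{transport}, $b_j^2\le C(\epsilon_I^{1/\alpha_\ell}+m_j)$ along the neck of $I$. Let $R'\ge R$ be a power of $2$, and set $2^{j_0}=R'\lambda_I$ and $2^{j_1}=\lambda_I^+/R'$. Then $j_1-j_0\le C\log(1/\lambda_I)$. Lemma \ref{neck} and Young's inequality give, for $q=1,2$,
\begin{equation}\label{sum}
\sum_{j=j_0}^{j_1}e_j^q\le C\Big(e_{j_0}^q+e_{j_1}^q+\epsilon_I^{q/(2\alpha_\ell)}\log\frac1{\lambda_I}+\sum_{j\le j_1}m_j^{q/2}\Big),
\end{equation}
with $C$ independent of $R'$. Let $k\to\infty$ and then $R'\to\infty$. The first two terms tend to zero by \eqref{weak}. If $f_k$ does not concentrate in $L\log^\alpha L$, then $\epsilon_I=o(\log^{-\alpha}(1/\lambda_I))$ by \eqref{A1}. So the third term tends to zero when $q\alpha\ge2\alpha_\ell$.

For (1), take $q=2$. The last sum tends to zero by \eqref{A2}, and \eqref{noenergy} follows.

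For (2), take $q=1$. By \eqref{A1}, $m_j^{1/2}\le C|j|^{-\alpha/2}$. This is summable because $\alpha>2$, so the last sum again tends to zero. The means of $u_k$ on $A_j$ and $A_{j+1}$ differ by at most $C(e_j+e_{j+1})$. Therefore
\[
\osc_{\cN_I(R')}u_k\le C\sum_je_j+2\sup_j\osc_{A_j}u_k,
\]
and \eqref{noneck} follows.
\end{proof}

\section{Homogeneous Targets -- Proof of Theorem \ref{homog}}\label{sec:homog}

Let the skew matrices $\Omega_a$ be a basis for the Lie algebra of the group. The vectors $\Omega_ay$ span $T_yN$. Hence there are smooth fields $Y_a$ such that $\sum_a(\xi\cdot\Omega_ay)Y_a(y)$ is the projection of $\xi$ onto $T_yN$. Put $v_a=\Delta u\cdot\Omega_au$. Testing the equation with $\varphi\,\Omega_au$, for scalar $\varphi$, gives
\begin{equation}\label{cons}
\Delta v_a=\dv K_a(u)+f\cdot\Omega_au,\qquad\Delta u=\sum_av_aY_a(u)+\II(u)(Du,Du).
\end{equation}
In the extrinsic case $K_a=2\Delta u\cdot\Omega_aDu$. In the intrinsic case the quartic part of the energy is invariant under the group, and it only adds to $K_a$ a term cubic in $Du$. We write $I_s$ for convolution with $|x|^{s-4}$.

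\begin{lem}\label{homcpt}
There is $\varepsilon>0$ such that, if $e(u_k;B_1)\le\varepsilon$ and $f_k$ does not concentrate in $L\log^{1/2}L$, then $u_k$ is precompact in $W^{2,2}_{loc}(B_1)$.
\end{lem}

\begin{proof}
Let $g_k=f_k\cdot\Omega_au_k$, extended by zero, and split the kernel of $I_2$ at a radius $r$. The outer part applied to $g_k$ is precompact in $L^2_{loc}$. For the inner part, cover $B_1$ by balls $B^i$ of radius $r$ with bounded overlap. By \eqref{A3} and \eqref{A4}, the square of its $L^2$ norm is at most $C\sum_i[f_k]_{1/2,B^i}^{4/3}$. This tends to zero with $r$, uniformly in $k$. Thus $g_k$ is precompact in $W^{-2,2}_{loc}$.

Assume that $u_k\rightharpoonup u$ and that $g_k$ converges. Fix $\varphi\in C_c^\infty(B_1)$ and put
\[
\delta=\limsup\|\varphi D^2(u_k-u)\|_2=\limsup\|\varphi\Delta(u_k-u)\|_2 .
\]
By the Sobolev inequality, $\limsup\|\varphi D(u_k-u)\|_4\le C\delta$. H\"older's inequality then shows that
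\[
\|\varphi(K_a(u_k)-K_a(u))\|_{4/3}+\big\|\varphi\big(\II(u_k)(Du_k,Du_k)-\II(u)(Du,Du)\big)\big\|_2\le C\varepsilon\delta+o(1).
\]
Subtract from the first equation in \eqref{cons} its weak limit, and multiply by $\varphi$. The terms containing derivatives of $\varphi$ tend to zero in $W^{-2,2}$. Hence $\|\varphi(v_a(u_k)-v_a(u))\|_2\le C\varepsilon\delta+o(1)$. The second equation in \eqref{cons} now gives $\delta\le C\varepsilon\delta$, so $\delta=0$ for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homog}]
By Lemma \ref{homcpt}, the bubble tree and \eqref{weak} are available. Fix a cluster, place its center at $0$, and drop the subscripts $I$ and $k$. Here ``small'' means tending to zero as $k\to\infty$ and then $R\to\infty$. Hardy's inequality gives $\sum_je_j^2\le C$ on the neck. Therefore $\|Du\|^4_{L^4(\cN(R))}\le C\sup_je_j^2$ is small.

Let $B=B_{\lambda^+/R}$. By \eqref{cons}, on $B$ we have
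\[
|v_a|\le|h|+CI_1(|K_a|1_B)+CI_2(|f|1_B),
\]
where $h$ is harmonic and $\|h\|_{L^2(B)}\le C$. On $\cN(R^2)$, the $L^{2,1}$ norm of $h$ is at most $CR^{-2}$. Since $\|K_a\|_{L^1(B_{R\lambda})}\le CR\lambda$, the part of $K_a$ inside $B_{R\lambda}$ contributes at most $CR\lambda|x|^{-3}$ there. The $L^{2,1}$ norm of this contribution is at most $C/R$. For the remaining terms we use H\"older's inequality and \eqref{A4}, and obtain
\begin{align*}
\|\Delta u\|_{L^2(\cN(R^2))}&\le C\big(R^{-1}+\|Du\|_{L^4(\cN(R))}+\|f\|_{L\log^{1/2}L(B)}\big),\\
\|\Delta u\|_{L^{2,1}(\cN(R^2))}&\le C\big(R^{-1}+\|Du\|_{L^{4,2}(\cN(R))}+\|f\|_{L\log L(B)}\big).
\end{align*}

Cut $u$ off to its means on the two end annuli of $\cN(R^2)$, and call the resulting function on $\R^4$ $\tilde u$. By \eqref{weak}, the cutoff terms in $\Delta\tilde u$ are small in $L^{2,1}$. The first estimate shows that $\|D^2\tilde u\|_2=\|\Delta\tilde u\|_2$ is small, which proves \eqref{noenergy}. The Sobolev inequality then shows that $Du$ is also small in $L^{4,2}$ on the neck. If $f_k$ does not concentrate in $L\log L$, the second estimate and the inequality $\osc\tilde u\le C\|\Delta\tilde u\|_{L^{2,1}}$ prove \eqref{noneck}.

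For the examples, fix a smooth radial function $G$ that is constant on $B_{1/4}$ and equal to $\log|x|$ outside $B_{1/2}$. Consider the map $e^{i\theta}$ into a great circle, with $\theta=aG(e^Tx)$, $a\le1$ and $T\to\infty$. Its error has length $|\Delta^2\theta-2\dv(|D\theta|^2D\theta)|$ in the extrinsic case and $|\Delta^2\theta|$ in the intrinsic case. Both vanish for $|x|\ge e^{-T}$, so $[f]_{\alpha,B_1}\le CaT^\alpha$.

If $a=T^{-1/2}$, the maps have bounded energy, converge weakly to a constant and form no bubble. However, $\int|\Delta\theta|^2\to8\pi^2$ on every ball about $0$, so the energy identity fails. If $a=\pi/T$, let $\iota:\R^4\to\Ss^4$ be the inverse stereographic projection, which is biharmonic. The maps $(\iota(e^Tx),e^{i\theta})$ form one bubble in $\Ss^4\times\{1\}$, while their weak limit lies in $\Ss^4\times\{-1\}$.
\end{proof}

\section{Counterexamples -- Proof of Theorem \ref{sharp}}\label{sec:ex}

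Our maps have $\ell$ components with values in $\Ss^4$, one for each bubble, and a number of scalar components. The scalar components transmit a force along two chains of bubbles. The two forces form a couple, which drives the outermost neck.

Let $\cc$ be the $15$-dimensional space of conformal vector fields on $\Ss^4=\R^4\cup\{\infty\}$, and write $Z\theta=Z\cdot D\theta$. For a smooth map $y:\Ss^4\to\Ss^4$, regarded as a map on $\R^4$, let $\cT(y)$ be its error term in \eqref{EL}. Fix a basis $Z_a$ of $\cc$ and smooth compactly supported one-forms $\zeta_a$ with $\int\zeta_a(Z_b)=\delta_{ab}$.

\begin{lem}\label{ift}
Let $\zeta$ be a smooth one-form, supported in a fixed compact subset of $\R^4$ and small in $C^1$. Then there is a diffeomorphism $y$ of $\Ss^4$, close to the identity in $C^4$, such that
\[
\cT(y)\cdot dy+\zeta=\sum_a\Big(\int\zeta(Z_a)\Big)\zeta_a .
\]
If $\zeta$ ranges over a bounded set in $C^\infty$, so does $y$.
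\end{lem}

\begin{proof}
Both energies are conformally invariant. In terms of the round metric and the tension field $\tau$,
\[
E_{int}(y)=\int_{\Ss^4}|\tau(y)|^2+2|dy|^2,\qquad E_{ext}(y)=E_{int}(y)+\int_{\Ss^4}|dy|^4 .
\]
The Jacobi operator of the identity as a harmonic map is $\Delta_H-6$, where $\Delta_H$ is the Hodge Laplacian on one-forms \cite{Smith}. So the Hessian of $E_{int}$ at the identity is $2(\Delta_H-6)(\Delta_H-4)$. The lowest eigenvalues of $\Delta_H$ are $4$ and $6$, and their eigenspaces together form $\cc$. This Hessian is therefore nonnegative with kernel $\cc$. The same is true for $E_{ext}$, because the identity minimizes $\int|dy|^4$ among maps of degree one.

Write $y=(x+Y)/|x+Y|$ on $\Ss^4$, where $Y\perp\cc$ is a tangent field of class $C^{4,1/2}$. The implicit function theorem solves $\cT(y)\cdot dy+\zeta=\sum c_a\zeta_a$ for $Y$ and $c\in\R^{15}$. Conformal invariance gives $\int\cT(y)\cdot Zy=0$ for $Z\in\cc$, and this determines $c$. Schauder estimates give the last assertion.
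\end{proof}

\subsection{The scalar components}
We will split $\Delta^2\theta$, for each scalar component $\theta$, into pieces $g$ called \emph{sources}. The \emph{moment} of $g$ is the functional $Z\mapsto c_0^{-1}\int g\,Z\theta$ on $\cc$. Conformal invariance has two consequences. The total moment vanishes if $\theta$ is smooth on $\Ss^4$, and $Zh$ is biharmonic wherever $h$ is.

With $G$ as in Section \ref{sec:homog}, put
\[
G_{p,\lambda}(x)=G\Big(\frac{x-p}{\lambda}\Big),\qquad H_{p,\lambda}(x)=(\partial_1G)\Big(\frac{x-p}{\lambda}\Big).
\]
If $h$ is biharmonic on $B_\lambda(p)$, the source in this ball has moment
\begin{align}
\tfrac18q^2\dv Z(p)+q\,Zh(p)&\qquad\text{for }\theta=qG_{p,\lambda}+h,\label{m1}\\
-\kappa\lambda\,\partial_1(Zh)(p)&\qquad\text{for }\theta=\kappa H_{p,\lambda}+h.\label{m2}
\end{align}
Indeed, $\Delta^2G$ acts as $c_0\delta_0$ on biharmonic functions, which gives the terms containing $h$. By symmetry, only the dilation contributes to $\int\Delta^2G\,ZG$, and by \eqref{logflux} it contributes $c_0/2$. The corresponding integral for $\partial_1G$ vanishes, since $\partial_1G$ is smooth on $\Ss^4$. If $p$ lies on the $x_1$-axis and $h$ is axially symmetric, then
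\[
\partial_1(Zh)(p)=\tfrac14\dv Z(p)\,\partial_1h(p)+Z^1(p)\,\partial_1^2h(p).
\]

Fix a small $\kappa>0$, put $\varphi=\sqrt2\kappa^2$, and let $\epsilon\to0$. A \emph{site} is a pair $(p,\lambda)$ with $p$ on the $x_1$-axis. Suppose that $|p-p'|\le\rho$ and $\lambda=\rho^3$. A \emph{link} of sign $\pm$ from $(p,\lambda)$ to $(p',\rho)$ is the pair of components
\[
\phi_{p',2\rho}\Big(q\big(G_{p,\lambda}+\log\tfrac\lambda\rho\big)+\kappa\frac{x_1-p_1'}\rho\Big),\qquad
\phi_{p',2\rho}\Big(\kappa H_{p,\lambda}+\kappa\frac{x_1-p_1'}\rho\Big),
\]
where $q=\pm\sqrt2\kappa\rho$. Assign the sources in $B_\lambda(p)$ to the first site, and those in $B_{4\rho}(p')\setminus B_{2\rho}(p')$ to the second. By \eqref{m1} and \eqref{m2}, the first site receives the moment
\[
\Big(\frac{q^2}8-\frac{\kappa^2\lambda}{4\rho}\Big)\dv Z(p)+\frac{q\kappa}\rho Z^1(p)=\pm\varphi Z^1(p).
\]
The components have compact support, so the second site receives the opposite moment.

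Let $m=\lfloor\ell/2\rfloor$, $\lambda_j=\epsilon^{3^{1-j}}$ and $p_\pm=\pm\rho e_1$, with $\rho$ chosen below. Take the sites $(p_\pm,\lambda_j)$ for $1\le j\le m$. Join consecutive sites at $p_\pm$ by links of sign $\pm$. The configuration is completed as follows.

\emph{Odd $\ell$.} Let $\rho=\lambda_{m+1}$ and add the site $(0,\rho)$. If $m\ge1$, join $(p_\pm,\lambda_m)$ to it by links of sign $\pm$. From these the new site receives
\[
-\varphi\big(Z^1(p_+)-Z^1(p_-)\big)=-\tfrac12\varphi\rho\dv Z(0).
\]
Add the component $\theta^0=aG_{0,\rho}$ with $a^2=4\varphi\rho$, and assign its source to $(0,\rho)$. By \eqref{m1}, this cancels the moment above. Put $b=a$.

\emph{Even $\ell$.} Write $\lambda=\lambda_m$, and let $\rho=\lambda^{2/3}/\sqrt2$ and $a=\kappa\lambda^{1/3}$. Add the components
\[
\theta^0=a(G_{p_+,\lambda}+G_{p_-,\lambda}),\qquad\theta^1=\kappa(H_{p_+,\lambda}-H_{p_-,\lambda}),
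\]
and assign their sources to the sites $(p_\pm,\lambda)$. Since $\kappa^2\lambda^2=2a^2\rho^2$, the moment they give at $p_+$ is
\[
\Big(\frac{a^2}8-\frac{\kappa^2\lambda^2}{16\rho^2}\Big)\dv Z(p_+)+\Big(\frac{a^2}{2\rho}+\frac{\kappa^2\lambda^2}{4\rho^3}\Big)Z^1(p_+)=\varphi Z^1(p_+).
\]
By reflection, the moment at $p_-$ is $-\varphi Z^1(p_-)$. Put $b=2a$.

In both cases there are $\ell$ sites, which we now label $(p_\nu,\lambda_\nu)$, and
\begin{equation}\label{b}
b^2=c\,\epsilon^{1/\alpha_\ell}\qquad\text{for a constant }c>0.
\end{equation}
The total moment vanishes at every site except those of the smallest scale $\epsilon$. There it is $\pm\varphi Z^1(p_\pm)$, or $\frac18a^2\dv Z(0)$ when $\ell=1$. Call $(x-p_\nu)/\lambda_\nu$ the \emph{coordinates of $\nu$}. Passing to these coordinates multiplies the moment $Z^1(p_\nu)$ by $\lambda_\nu$. Thus, in its own coordinates, \emph{every site has total moment $O(\epsilon)$}.

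In the intrinsic case we add five components $\kappa\Theta((x-p_\nu)/\lambda_\nu)$ for each site, and assign their sources to that site. Here $\Theta:\Ss^4\to\R^5$ is a fixed smooth map, $C^2$-close to the inclusion and biharmonic near $0$, $\pm e_1$ and $\infty$. To construct it, replace the inclusion near each of these points by its cubic Taylor polynomial in a conformal chart. The new components have total moment zero.

Let $g_\nu^i$ be the source of the component $\theta^i$ assigned to $\nu$. In the coordinates of $\nu$, these sources are supported in a fixed compact subset of $\R^4\setminus\{0,\pm e_1\}$. Near that set, every $C^j$ norm of every component is $O(\kappa)+o(1)$. All components other than $\theta^0$ are bounded by $1$ on $\R^4$, and $\theta^0$ is bounded by $1$ on $B_{2/\epsilon}$.

For even $\ell$, we have $\theta^0=b\log(|x|/\lambda)+O(|x|^{-2})$ at infinity. We cut off the remainder on $B_{2/\epsilon}\setminus B_{1/\epsilon}$. This adds an error $O(\epsilon^2|x|^{-4})$ to $\Delta^2\theta^0$ on that annulus.

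\subsection{The maps}
Apply Lemma \ref{ift} to $\zeta=\sum_ig_\nu^i\,d\theta^i$ in the coordinates of $\nu$. We obtain a map $y_\nu$ and a field $f^\nu$, tangent to $\Ss^4$ along $y_\nu$, such that
\begin{equation}\label{stationary}
(\cT(y_\nu)-f^\nu)\cdot dy_\nu+\sum_ig^i_\nu\,d\theta^i=0 .
\end{equation}
In these coordinates, $f^\nu$ is $O(\epsilon)$ and is supported in a fixed ball.

Let $\Gamma\subset\R^2$ be a smooth embedded closed curve with arclength parametrization $\gamma$, such that $\gamma(s)=(s,0)$ for $|s|\le2$. Each scalar component $\theta^i$ with $i\ne0$ defines a map $\gamma(\theta^i)$ into the straight part of $\Gamma$. For $\theta^0$ we use $\gamma(\theta^0)$ in the intrinsic case. In the extrinsic case we first correct the parametrization, as follows.

For a function $c(t)$ with $t=\log|x|$, we have $\Delta^2c=|x|^{-4}(c''''-4c'')$. Moreover $(c''''-4c'')\cdot c'=\mathcal H'$, where $\mathcal H=c'''\cdot c'-\frac12|c''|^2-2|c'|^2$. Suppose that $c=\gamma(s(t))$ with $s'=b\,w(s)$, and let $k_\Gamma$ be the curvature of $\Gamma$. Then
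\[
\mathcal H=-2b^2w^2+b^4\mathcal R[w],\qquad\mathcal R[w]=w^2(ww')'-\tfrac12(ww')^2-\tfrac32k_\Gamma^2w^4 .
\]
Set $w_0=1$ and $w_{j+1}=(1+\frac12b^2\mathcal R[w_j])^{1/2}$. By induction, $w_j=1$ on the straight part, and $w_{j+1}-w_j=O(b^{2j+2})$ in every $C^l$ norm. For $w=w_j$ it follows that $\mathcal H=-2b^2+O(b^{2j+4})$ in $C^1(\Gamma)$. Fix $j$ so large that $b^{2j+4}\le\epsilon^2$ for small $\epsilon$. We use the component $\gamma(\sigma(\theta^0))$, where $\sigma'=w_j(\sigma)$ and $\sigma(0)=0$. It equals $(\theta^0,0)$ on $B_{2/\epsilon}$. Outside this ball, the part of its bi-Laplacian tangent to $\Gamma$ is $O(\epsilon^2|x|^{-4})$.

Together these components define a smooth map $U:\R^4\to(\Ss^4)^\ell\times\Gamma^d$. Let $z^i$ be the first Euclidean coordinate on the $i$-th copy of $\Gamma$. Working in the coordinates of $\nu$, define a function on $\Ss^4\times\Gamma^d$ by
\[
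\xi_\nu(y,z)=\sum_ig_\nu^i(x)\big(z^i-\theta^i(x)\big),\qquad x=y_\nu^{-1}(y).
\]
It is bounded in $C^\infty$ uniformly in $\epsilon$, and it vanishes along $U$. Along $U$,
\begin{equation}\label{grad}
\nabla\xi_\nu=\big(\cT(y_\nu)-f^\nu,\ g_\nu\big).
\end{equation}
To see this, note that both sides have the same $z$-components. Both are orthogonal to the derivatives of $U$, the right side by \eqref{stationary}. These two facts determine the $y$-component, since $y_\nu$ is a diffeomorphism.

\subsection{The target}
We now perturb the product $(\Ss^4)^\ell\times\Gamma^d$ so as to cancel the terms \eqref{grad}.

\emph{Extrinsic case.} Write $\Delta^2y_\nu=\cT(y_\nu)+m_\nu y_\nu$. Since $y_\nu$ is $C^4$-close to $\iota$, and $\Delta^2\iota$ is a positive multiple of $\iota$, the function $m_\nu$ is bounded below near the support of $g_\nu$. Regard $m_\nu$ as a function of $y=y_\nu(x)$, put $\psi_\nu=\xi_\nu/m_\nu$, and let
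\[
N_\epsilon=\big\{(Y,z)\in(\R^5\setminus\{0\})^\ell\times\Gamma^d:\ \log|Y_\nu|+\psi_\nu(Y_\nu/|Y_\nu|,z)=0\text{ for all }\nu\big\}.
\]
This closed manifold contains the image of $U$. By \eqref{grad}, the vector $(\Delta^2y_\nu-f^\nu,g_\nu)$ is $m_\nu$ times the gradient of the $\nu$-th defining function. It is therefore normal to $N_\epsilon$. Summing over $\nu$ in the original coordinates, we find that $U$ is $f$-approximate biharmonic with
\begin{equation}\label{error}
|f|\le C\epsilon\sum_\nu\lambda_\nu^{-4}1_{B_{C\lambda_\nu}(p_\nu)}+C\epsilon^2|x|^{-4}1_{\{|x|\ge1/\epsilon\}} .
\end{equation}

\emph{Intrinsic case.} Here the error is the bitension field $\Delta\tau+\sum_iR(\tau,\partial_iU)\partial_iU$, where $\tau=\tau(U)$. We multiply the product metric by $e^{2\psi}$, with $\psi$ and $d\psi$ vanishing along $U$. This changes neither the metric nor the connection along $U$. Since $\nabla^2\psi(\partial_iU,\cdot)=0$, the formula for the curvature of a conformal metric shows that the bitension field changes by $-|DU|^2\nabla_\tau\nabla\psi$.

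Work in the coordinates of $\nu$, near the support of $g_\nu$. For the five components $\theta^i$ given by $\kappa\Theta$ at this site, let $n^i=z^i-\theta^i\circ y_\nu^{-1}$. Then
\[
dn^i(\tau)=\operatorname{tr}\nabla^2(\theta^i\circ y_\nu^{-1})(dy_\nu,dy_\nu).
\]
The vector $(dn^i(\tau))_i$ is close to $-\kappa|Dy_\nu|^2y_\nu$, and in particular it is nonzero. So there is a combination $\beta_\nu$ of the $n^i$, with coefficients depending on $y$ and uniformly bounded in $C^\infty$, such that $d\beta_\nu(\tau)=1$. Put
\[
\psi_\nu=|DU|^{-2}\big(\xi_\nu\beta_\nu-\tfrac12d\xi_\nu(\tau)\beta_\nu^2\big),
\]
where $|DU|^2$ and $d\xi_\nu(\tau)$ are regarded as functions of $y=y_\nu(x)$. The support of $g_\nu$ stays away from all smaller sites, so $\psi_\nu$ is uniformly bounded in $C^\infty$. Along $U$ we have $\psi_\nu=0$, $d\psi_\nu=0$ and $|DU|^2\nabla_\tau\nabla\psi_\nu=\nabla\xi_\nu$. With $\psi=\sum_\nu\psi_\nu$, identity \eqref{grad} again gives \eqref{error}.

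\emph{A single target.} Given any sequence $\epsilon_k\to0$, pass to a subsequence along which $\psi_{\nu,k}\to\psi_{\nu,\infty}$ in $C^\infty$. Add one more factor $\Gamma$, with arclength parameter $s$. Choose cutoffs $\chi_k(s)$ with disjoint supports, equal to $1$ near $s_k=2^{-k}$. After passing to a further subsequence that converges fast enough, the function
\[
\psi_{\nu,\infty}+\sum_k\chi_k(s)(\psi_{\nu,k}-\psi_{\nu,\infty})
\]
is smooth. Use it in place of $\psi_\nu$. In the intrinsic case, embed the resulting Riemannian manifold isometrically by Nash's theorem. We obtain one smooth closed target $N$. Near $s=s_k$ it is the product of the $k$-th target with an interval. Hence the map $U_k$ for $\epsilon=\epsilon_k$, with last component $\gamma(s_k)$, satisfies \eqref{error} as a map into $N$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $u_k(x)=U_k(e^Tx)$ on $B_1$, where either $T=b^{-2}$ or $T=|\Gamma|/(2b)$. Each site contributes a bounded amount of energy. The logarithmic parts of the links contribute $o(1)$, and $\theta^0$ contributes $O(b^2T)$. So \eqref{bound} holds along a subsequence. By construction,
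\[
|DU_k|\le C\sum_\nu\frac{\lambda_\nu}{(\lambda_\nu+|x-p_\nu|)^2}+o(1)\sum_\nu\frac1{\lambda_\nu+|x-p_\nu|}.
\]
Thus the weak limit is constant, and bubbles can form only at the sites. Each site does produce a bubble, because $y_\nu$ stays close to $\iota$.

Since $T\le C/\epsilon$, \eqref{error} gives
\begin{equation}\label{size}
\|f_k\|_{L^1(B_1)}\le C\epsilon,\qquad\|f_k\|_{L^\infty(B_1)}\le e^{5T}.
\end{equation}
Hence $[f_k]_{\alpha,B_1}\le C\epsilon T^\alpha$.

If $T=b^{-2}$, then \eqref{b} shows that $f_k$ is bounded in $L\log^{\alpha_\ell}L$. For $|x|\ge2e^{-T}/\epsilon$, the $\theta^0$-component of the tension field has length $(2+o(1))b|x|^{-2}$. So the integral of $|\Delta u_k|^2$ over the outermost neck is at least $8\pi^2-o(1)$, and the energy identity fails.

If $T=|\Gamma|/(2b)$, then $f_k$ is bounded in $L\log^{2\alpha_\ell}L$. The $\theta^0$-component of every bubble is $\gamma(0)$, whereas that of the weak limit is $\gamma(|\Gamma|/2)$. The images are not connected, and the no-neck property fails.
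\end{proof}

\begin{proof}[Proof of Corollary \ref{orlicz}]
Sufficiency follows from Theorem \ref{main}, since the number of bubbles is finite. Conversely, suppose that $\Phi(t_k)\le Ct_k\log^\alpha t_k$ for some $\alpha$ and some sequence $t_k\to\infty$. Choose $\ell$ with $\alpha_\ell\ge\alpha$. In either of the two examples, choose $\epsilon_k$ so that $e^{5T}=t_k$. Since $\Phi(t)/t$ is nondecreasing, \eqref{size} gives $\int\Phi(|f_k|)\le C\epsilon T^\alpha\le C$.
\end{proof}

\appendix
\section{Background on Zygmund Spaces}

Let $0<r\le\frac12$. Splitting according to whether $|f|\le1/r$ gives
\begin{equation}\label{A1}
\|f\|_{L^1(B_r(p))}\le Cr^3+\log^{-\alpha}(1/r)\,[f]_{\alpha,B_r(p)} .
\end{equation}
Splitting according to whether $|f(x)|\le|x-p|^{-1}$ gives
\begin{equation}\label{A2}
\sum_{2^j\le r}\|f\|_{L^1(B_{2^j}(p))}\le C\int_{B_r(p)}|f|\log\frac1{|x-p|}\le C\big(r+[f]_{1,B_r(p)}\big).
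\end{equation}
If $u$ is $f$-approximate biharmonic, then $u(p+r\,\cdot)$ has error $\hat f=r^4f(p+r\,\cdot)$, and $[\hat f]_{\alpha,B_1}\le[f]_{\alpha,B_r(p)}$. For $\alpha=\frac12$ and $\alpha=1$, the Luxemburg norm satisfies
\begin{equation}\label{A3}
\|f\|_{L\log^\alpha L(U)}\le C[f]_{\alpha,U}^{2/3}\qquad\text{when }[f]_{\alpha,U}\le1 .
\end{equation}
Finally, for $g$ supported in $B_1$ and any $K$ on $\R^4$,
\begin{equation}\label{A4}
\begin{aligned}
\|I_2g\|_{L^2(B_2)}&\le C\|g\|_{L\log^{1/2}L},&\qquad\|I_1K\|_{L^2}&\le C\|K\|_{L^{4/3}},\\
\|I_2g\|_{L^{2,1}(B_2)}&\le C\|g\|_{L\log L},&\|I_1K\|_{L^{2,1}}&\le C\|K\|_{L^{4/3,1}} .
\end{aligned}
\end{equation}
The estimates for $I_2$ are dual to the bounds $I_2:L^2\to\exp L^2$ and $I_2:L^{2,\infty}\to\exp L$ on bounded sets. Those for $I_1$ are the Hardy--Littlewood--Sobolev inequality and its Lorentz space version. See \cite{BS} for these spaces.

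\end{document}
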